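\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sph}{\widehat{\mathbb C}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\ol}{\overline}
\newcommand{\cO}{\mathcal O}

\title{M\"obius invariance of non-simple CLE by re-rooting at touching loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gwynne, Miller and Qian proved that the whole-plane conformal loop ensemble $\CLE_\kappa$, $\kappa\in(4,8)$, is invariant under $z\mapsto 1/z$. We give a short proof in which CLE on an annulus does not appear. We start from an $\SLE_\kappa$ loop on the sphere, put an independent $\CLE_\kappa$ in each complementary component, and show that the initial loop cannot be told apart from the others. Since the loops are connected through their points of contact, this reduces to a statement about two touching loops. That statement follows from a resampling characterization of a single boundary-touching loop.
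\end{abstract}

\tableofcontents

\section{Introduction}

Schramm's $\SLE_\kappa$ curves \cite{Sch00} model one interface of a critical planar lattice system in the scaling limit. Sheffield's conformal loop ensemble $\CLE_\kappa$ \cite{She09}, defined for $\kappa\in(8/3,8)$, models all of the interfaces at once. It is a random countable family of non-crossing loops in a simply connected domain, and its law is conformally invariant. The loops are simple and disjoint for $\kappa\le4$. For $\kappa>4$ they touch themselves, one another and the boundary.

Nested $\CLE_\kappa$ has a limit as the domain increases to $\C$, called \emph{whole-plane} $\CLE_\kappa$ \cite{KW16,MWW15}. The limit inherits invariance under the maps $z\mapsto az+b$. But the boundary has been sent to $\infty$, and it is not clear from the definition that this point leaves no trace. We give a new proof that it does not.

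\begin{thm}[Gwynne--Miller--Qian \cite{GMQ21}]\label{thm-main}
For every $\kappa\in(4,8)$, the law of whole-plane $\CLE_\kappa$ is preserved by $z\mapsto1/z$, and by every other M\"obius transformation of the Riemann sphere.
\end{thm}

The case $\kappa\in(8/3,4]$ is due to Kemppainen and Werner \cite{KW16}. They compare the intensity measure of the loops with a M\"obius invariant measure built from a loop soup, a tool which is not available for $\kappa>4$. The proof in \cite{GMQ21}, which is the only earlier proof of Theorem~\ref{thm-main} that we know, constructs CLE on an annulus and characterizes it by a Markov property. This requires an exploration of all the loops along a path, a coupling of two Markov chains on entire loop configurations, and an induction which unwinds the loops around the annulus.

The proof below needs none of these, and uses no result of \cite{GMQ21}. Every domain in it is simply connected, and its only uniqueness statement concerns one loop. Besides the standard properties of chordal SLE and of CLE, it uses Zhan's SLE loop measure \cite{Zha21}. This is a measure on single curves, whose construction predates \cite{GMQ21} and does not involve CLE.

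\subsection*{Overview of proof strategy: moving the root to a neighbor}

We build an object which is M\"obius invariant by definition, and then recognize it. Let $\mu$ be the $\SLE_\kappa$ loop measure on the sphere $\sph$. For a loop $\gamma$, let $\CLE_{\gamma^c}$ be the law of the union of independent nested $\CLE_\kappa$'s in all of the components of $\sph\setminus\gamma$.

\begin{thm}\label{thm-palm}
Let $\kappa\in(4,8)$ and let $\Gamma$ be a whole-plane $\CLE_\kappa$. There is a constant $C\in(0,\infty)$ such that for every measurable $F\ge0$,
\begin{equation}\label{eqn-palm}
\E\sum_{\gamma\in\Gamma}F(\gamma,\Gamma\setminus\{\gamma\})
=C\int\mu(d\gamma)\int\CLE_{\gamma^c}(d\Gamma')\,F(\gamma,\Gamma').
\end{equation}
\end{thm}

The right side of \eqref{eqn-palm} is a M\"obius invariant measure on configurations with a distinguished loop, the \emph{root}. The main task is to show that the root is distributed according to counting measure on the loops. Once we know this, we may move the root to a tiny loop around $\infty$, and what we see is a CLE in a huge domain.

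Any two loops are joined by a finite chain of touching loops, so it is enough to move the root $\gamma$ to a loop $\gamma'$ which touches it. For this we need to know that, given $\gamma'$, the old root looks like a boundary-touching loop of a CLE in the complement of $\gamma'$. Such loops have a \emph{resampling property}: given an arc which touches the boundary, the rest is a chordal SLE (Section~\ref{sec-satisfy}). This property determines their intensity measure up to a constant (Section~\ref{sec-unique}). In Section~\ref{sec-proof} we check it for $\gamma$ given $\gamma'$, and conclude.

Several ideas are borrowed. Comparing CLE with an invariant measure on single loops is the strategy of \cite{KW16}. Characterizations by resampling come from \cite{IG2,MSW20,GMQ21}. Lemma~\ref{lem-commute} is a one-loop version of the Markov property in \cite[Section 3.2]{GMQ21}, and we prove it by the same device of embedding the SLE in a CLE. The use of reversibility to compare the middle parts of two SLEs is from \cite[Appendix A.3]{GMQ21}. The passage from neighboring roots to arbitrary roots is the argument that involution invariance implies mass transport \cite{AL07}.

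We do not claim the statement of Theorem~\ref{thm-palm} as new. Ang, Cai, Sun and Wu \cite{ACSW24}, who quote the M\"obius invariance of CLE from \cite{KW16,GMQ21}, used Liouville quantum gravity to identify the loop intensity with a multiple of $\mu$. Cai \cite{Cai26} relates boundary-touching CLE loops to the SLE bubble measure. We use neither result.

\section{Preliminaries}\label{sec-prelim}

\subsection{Basic notation}\label{sec-notation}

We fix $\kappa\in(4,8)$. ``SLE'' means chordal $\SLE_\kappa$ and ``CLE'' means nested $\CLE_\kappa$. We write $B_r=\{|z|<r\}$ and $\D=B_1$.

We use probabilistic language for infinite measures. To \emph{mark} an element of a random countable set is to sum over that set. We say that $Y$ has conditional law $k(X,\cdot)$ given $X$ if $k$ is a probability kernel and the joint measure is $\rho(dx)k(x,dy)$, with $\rho$ the marginal of $X$. If the joint measure is $\sigma$-finite then so is $\rho$, as one sees by integrating a positive integrable function against $k$. In that case the conditional law remains the same on almost every fiber when we disintegrate along a function of $X$.

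\subsection{Loops and pockets}

Curves are continuous, constant on no time interval, and taken modulo reparameterization. Loops are unrooted and unoriented.\footnote{Orientations must be ignored in Theorem~\ref{thm-main}, since inversion turns a counterclockwise loop around $0$ into a clockwise one.} A loop \emph{surrounds} a point if it has non-zero winding number around it. A configuration of loops is \emph{locally finite} if for each $\varepsilon>0$ only finitely many of its loops have spherical diameter greater than $\varepsilon$.

Let $K\subset\sph$ be a connected finite union of curves. We call the components of $K^c=\sph\setminus K$ the \emph{pockets} of $K$. Since $K$ is a locally connected continuum, the following facts are classical. Only finitely many pockets have spherical diameter greater than $\varepsilon$. Each pocket $U$ is simply connected, and a conformal map $\varphi_U:\D\to U$ extends continuously to $\ol\D$. The level sets of $\varphi_U$ on $\partial\D$ have Lebesgue measure zero. We identify $\partial\D$ with the set of prime ends of $U$.

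A curve \emph{lies in} $U$ if it is the image under $\varphi_U$ of a curve in $\ol\D$ which spends no time interval on $\partial\D$. The latter curve is unique, and we call it the \emph{lift}. If $K\subset K'$, then a curve lying in a pocket $W$ of $K'$ also lies in the pocket $U\supset W$ of $K$. Indeed, $\varphi_U^{-1}\circ\varphi_W$ extends continuously to $\ol\D$, because its cluster sets are connected and are contained in level sets of $\varphi_U$.

Let $\CLE_U$ be the law of a CLE $\Gamma$ in $U$, and let
\[
\nu_U=\E\sum_{\gamma\in\Gamma:\ \gamma\cap\partial U\ne\emptyset}\delta_\gamma
\]
be the intensity measure of its boundary-touching loops. If $G$ is a union of pockets, then $\CLE_G$ is the law of the union of independent CLEs in these pockets, and $\nu_G$ is the sum of their measures $\nu_U$.

\subsection{Known facts about SLE, CLE and the SLE loop}\label{sec-facts}

\paragraph{Chordal SLE.}
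\begin{itemize}
\item[(S1)] SLE has the domain Markov property and is reversible \cite{IG3}.
\item[(S2)] Let $W\subset\widetilde W$ be simply connected domains which share an open arc $I$ of prime ends, and let $a\in I$. Let $\eta$ and $\widetilde\eta$ be SLEs in $W$ and $\widetilde W$ from $a$ to targets outside $I$. Until it hits a prime end of $W$ outside $I$, the curve $\eta$ is locally absolutely continuous with respect to $\widetilde\eta$. Thus a property which a.s.\ holds for all initial segments of $\widetilde\eta$ a.s.\ holds for all initial segments of $\eta$ ending before that time. This is the coordinate change formula of \cite[Section 5]{LSW03} together with Girsanov's theorem.
\item[(S3)] Consider SLE in $\HH$ from $0$ to $\infty$. If $u<0<x<y\le\infty$, it has positive probability to hit $[x,y)$ before $\R\setminus(u,y)$. It also has positive probability to avoid a given compact subset of $(-\infty,0)$. See \cite[Lemma 2.5]{MWu17} and \cite[Section 6]{RS05}.
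\end{itemize}

\paragraph{CLE.}
The first three facts come from the construction of CLE and from Theorem~5.4 in \cite{She09}, whose hypotheses were established in \cite{IG1,IG3,IG4}. See also the review in \cite[Section 2.1]{MWe18}.
\begin{itemize}
\item[(C1)] CLE in $\D$ is conformally invariant and locally finite. It is non-crossing: each loop lies in a single complementary component of any other. Every loop surrounds some point. A fixed interior point is a.s.\ on no loop and is surrounded by arbitrarily small loops. A loop which touches $\partial\D$ does so at a Cantor set of times, at distinct points which it visits in cyclic order.
\item[(C2)] Given the loops which touch the boundary, the other loops form independent CLEs in the components of the complement of their closed union.
\item[(C3)] For a CLE in $\HH$ and $x\in\R$, the branch $\xi$ of the exploration tree along $[x,\infty)$ is an $\SLE_\kappa(\kappa-6)$ from $x$ to $\infty$. It follows, from left to right, those loops $\gamma$ for which the convex hull of $\gamma\cap[x,\infty)$ is maximal under inclusion. These include all loops which touch $\R$ on both sides of $x$. Each is followed clockwise from its leftmost to its rightmost point in $[x,\infty)$. Let $\tau$ be a stopping time at which $\xi$ is in the middle of a loop, and let $W$ be the unbounded component of $\HH\setminus\xi[0,\tau]$. Given $\xi[0,\tau]$, the rest $\eta$ of that loop is an SLE in $W$. Given also $\eta$, the other loops in $W$ have law $\CLE_{W\setminus\eta}$.
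\item[(C4)] Whole-plane CLE is the limit in law of CLE in $D$ as $D$ increases to $\C$. More precisely \cite[Theorem A.1]{MWW15}, for all $r,\varepsilon>0$ there is an $L$ with the following property. If $D\supset B_L$ is a proper simply connected domain, the two ensembles can be coupled so that, with probability at least $1-\varepsilon$, their restrictions to neighborhoods of $B_r$ correspond under a conformal map which is $\varepsilon$-close to the identity in $C^1(B_r)$.
\end{itemize}

We need two simple consequences, which we prove in Appendix~\ref{sec-appendix}. Suppose that a CLE loop in $\HH$ touches $\R$ at $u<v$ and nowhere in $(u,v)$. We call its excursion between $u$ and $v$ an \emph{arch}, and say that the arch is \emph{over} each $x\in(u,v)$. By (C1), every open arc of the loop which touches the boundary contains arbitrarily small arches.

\begin{lem}\label{lem-arch}
Fix $x\in\R$. A CLE in $\HH$ a.s.\ has infinitely many loops with an arch over $x$. Mark one of them, call the arch $e$, and let $W$ be the unbounded component of $\HH\setminus e$. Given $e$, the rest $\eta$ of the loop is an SLE in $W$. Given $e$ and $\eta$, the other loops in $W$ have law $\CLE_{W\setminus\eta}$.
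\end{lem}

\begin{lem}\label{lem-connected}
Almost surely, every loop of a CLE in $\D$ is joined to $\partial\D$ by a finite chain of loops, each touching the next.
\end{lem}

\paragraph{The SLE loop.}
Let $\Cont$ denote $(1+\kappa/8)$-dimensional Minkowski content, or lower content if the limit does not exist. It is positive on every arc of an SLE \cite{LR15}. Zhan \cite[Theorems 1.1, 4.1 and 4.2]{Zha21} constructed a non-zero $\sigma$-finite measure $\mu$ on loops in $\sph$, and measures $\mu_z$ on oriented loops started at $z\in\C$, with the following properties.
\begin{itemize}
\item[(Z1)] The measure $\mu$ is M\"obius invariant. Almost every loop has finite content and can be parameterized by content. Choosing a starting point from the content measure, and a random orientation, turns $\mu$ into $\int_\C\mu_z\,d^2z$.
\item[(Z2)] Under $\mu_z$, given the loop up to a positive stopping time which precedes its end, the rest is an SLE in a pocket of the part already drawn.
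\item[(Z3)] The $\mu_z$ are translates of $\mu_0$, and $\mu_0[\Cont(\gamma)>\delta]<\infty$ for each $\delta>0$. By (Z1) it follows that $\mu[\gamma\subset\D,\ \Cont(\gamma)>\delta]<\infty$.
\end{itemize}

\subsection{The resampling property}

Let $K$ be a connected finite union of curves which is determined by some data $X$. We say that \emph{given $X$, the curve $\eta$ is an SLE off $K$} if the following holds: $\eta$ lies in a pocket $W$ of $K$ and joins two distinct prime ends $a,b$, and its conditional law given $X$ and $(W;a,b)$ is that of SLE in $W$ between $a$ and $b$.

For an open set $O$, an \emph{$O$-arc} of a loop $\gamma$ is the restriction of $\gamma$ to a component of $\gamma^{-1}(O)$ whose complement contains more than one point. It is an open arc in $O$ with endpoints outside $O$. Fix a countable base $\cO$ for the topology of $\sph$. Each time of a loop is contained in arbitrarily short $O$-arcs with $O\in\cO$.

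\begin{defn}
A measure $m$ on loops has the \emph{resampling property relative to $K$} if the following holds for each $O\in\cO$. Sample $\gamma$ from $m$ and mark an $O$-arc $\alpha$ of $\gamma$ which meets $K$. Then given $\alpha$, the rest of $\gamma$ is an SLE off $K\cup\ol\alpha$.
\end{defn}

We regard $O$, the pocket $W_\alpha$ in which the rest of the loop lies, and its two marked prime ends as part of the data of $\alpha$. The pocket and the prime ends can be read off from any arc of $\gamma$ which extends $\alpha$ slightly at both ends.

\begin{thm}\label{thm-char}
Let $K$ be a connected finite union of curves, and let $m$ be a $\sigma$-finite measure on loops which meet $K$ in at least two points. Then $m$ has the resampling property relative to $K$ if and only if $m=\sum_Uc_U\nu_U$, where $U$ ranges over the pockets of $K$ and $c_U\in[0,\infty)$.
\end{thm}

We prove the two implications in Sections~\ref{sec-satisfy} and~\ref{sec-unique}. To verify the resampling property we use the following observation, in which $K$ may be empty.

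\begin{lem}\label{lem-prolong}
Suppose that given a closed arc $\beta\subset O$ of a loop, the rest is an SLE off $K\cup\beta$. Restrict to the event that $\beta$ is part of an $O$-arc $\alpha$. Then given $\beta$ and $\alpha$, the complement of $\alpha$ in the loop is an SLE off $K\cup\ol\alpha$.
\end{lem}

\begin{proof}
Run the SLE until it leaves $O$. Then run the time-reversal of what remains until it leaves $O$. Apply (S1) at both stopping times.
\end{proof}

\section{Boundary-touching loops satisfy the resampling property}\label{sec-satisfy}

\subsection{Conditioning on a loop or on an arc}

\begin{lem}\label{lem-one-loop}
Mark a boundary-touching loop $\gamma$ of a CLE in a pocket $U$. Given $\gamma$, the other loops have law $\CLE_{U\setminus\gamma}$.
\end{lem}

\begin{proof}
We may take $U=\HH$. Fix $z_1,\dots,z_n\in\HH$ and an enumeration of $\mathbb Q$. Since $\gamma$ has arbitrarily small arches, there is a first rational $x(\gamma)$ over which $\gamma$ has an arch that leaves all the $z_i$ in its unbounded complementary component. The event $\{x(\gamma)=x\}$ is determined by $\gamma$. On this event, Lemma~\ref{lem-arch} shows that given $\gamma$, the components of $\HH\setminus\gamma$ which contain the $z_i$ carry independent CLEs. Sum over $x$, and let the $z_i$ exhaust a countable dense set.
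\end{proof}

\begin{prop}\label{prop-nu}
Let $U$ be a pocket of $K$. Then $\nu_U$ is $\sigma$-finite, is carried by loops which meet $K$ in at least two points, and has the resampling property relative to $K$. The last assertion holds for every open set $O$.
\end{prop}

\begin{proof}
The law of a CLE with a marked loop is $\sigma$-finite, because its loops can be enumerated. By Lemma~\ref{lem-one-loop} and Section~\ref{sec-notation}, so is $\nu_U$.

The lift of a boundary-touching loop contains two points $u\ne v$ of $\partial\D$. The level sets of $\varphi_U$ are null, so $\varphi_U(h(u))\ne\varphi_U(h(v))$ for Haar-almost every automorphism $h$ of $\D$. The second assertion follows from the invariance of $\nu_\D$ and Fubini's theorem.

For the third we may take $U=\HH$, since $O$ is arbitrary. An $O$-arc $\alpha$ which meets the boundary contains arches. It has infinitely many contact points, so it determines which of its excursions are arches. Let $x(\alpha)$ be the first rational under one of them. For fixed $x$, apply Lemma~\ref{lem-arch}, and then Lemma~\ref{lem-prolong} with $\beta$ the arch over $x$. This gives the required conditional law for the $O$-arcs which contain an arch over $x$. Restrict to $\{x(\alpha)=x\}$ and sum over $x$.
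\end{proof}

This proves the ``if'' part of Theorem~\ref{thm-char}.

\subsection{Exchanging an SLE and a loop}

\begin{lem}\label{lem-commute}
Let $\eta$ be an SLE between prime ends $a,b$ of a pocket $W$ of $K$. Sample $\gamma$ from $\nu_{W\setminus\eta}$, and restrict to the event that $\gamma$ touches a prime end of $W$ other than $a$ and $b$. Then given $\gamma$, the curve $\eta$ is an SLE off $K\cup\gamma$.
\end{lem}

\begin{proof}
In a CLE in $\HH$, mark two distinct boundary-touching loops $\gamma_0$ and $\gamma$. Also mark a $\D$-arc $\alpha$ of $\gamma_0$ which meets $\R$, and let $\eta$ be the rest of $\gamma_0$. We apply Lemma~\ref{lem-one-loop} and Proposition~\ref{prop-nu} in two ways.
\begin{itemize}
\item Condition on $\gamma_0$ first. Then given $\alpha$, the curve $\eta$ is an SLE in $W_\alpha$, and $\gamma$ is sampled afterwards from $\nu_{\HH\setminus\gamma_0}$ restricted to the loops which touch $\partial\HH$.
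\item Condition on $\gamma$ first. Then $\gamma_0$ is sampled from $\nu_{\HH\setminus\gamma}$, and we keep only those $\alpha$ which meet $\R$. So given $\gamma$ and $\alpha$, the curve $\eta$ is an SLE off $\partial\HH\cup\gamma\cup\ol\alpha$.
\end{itemize}
The loops which touch $(-1,1)$ and leave $\ol\D$ have positive $\nu_\HH$-measure. For them $W_\alpha$ contains $\HH\setminus\ol\D$, so $(1,\infty)$ is a boundary arc of $W_\alpha$ which contains neither marked point. Disintegrate along $\alpha$ and fix a typical arc of this kind. The two descriptions show that the lemma holds in $W_\alpha$ on the event that $\gamma$ touches $(1,\infty)$.

By conformal invariance, the lemma holds in $(\HH;0,\infty)$ on the event that $\gamma$ touches a certain open interval. Scalings and the map $z\mapsto-1/z$ preserve the law of $\eta$, by (S1). Countably many images of the interval under these maps cover $\R\setminus\{0\}$. The corresponding events are determined by $\gamma$, so the lemma holds on their union.
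\end{proof}

\section{The resampling property characterizes boundary-touching loops}\label{sec-unique}

We now prove the ``only if'' part of Theorem~\ref{thm-char}. The density of one solution with respect to another can be read off from any small arc at the boundary. To compare its values on two such arcs, we run an SLE from one to the other.

Almost every loop under $m$ has two arcs as in the resampling property whose closed time intervals are disjoint. The complement of each lies in a pocket of $K$. These two complements overlap and cover the loop, so the loop lies in a single pocket $U$ of $K$. This pocket is determined by $W_\alpha$ for any such arc $\alpha$. Hence the restriction of $m$ to the loops lying in a fixed $U$ still has the resampling property. We replace $m$ by this restriction and show that it is a multiple of $\nu_U$. For the rest of this section we identify $U$ with $\D$, and curves with their lifts.

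\medskip
\noindent\textit{Step 1: the density is a function of any one arc.}
Let $\lambda=m+\nu_U$ and $f=dm/d\lambda$. In this proof an \emph{arc} means an $O$-arc, for some $O\in\cO$, which touches the boundary. Fix $O$ and mark such an $O$-arc $\alpha$. By Proposition~\ref{prop-nu}, the conditional law of the loop given $\alpha$ is the same under $m$ and under $\lambda$. Let $g$ be the density of the marginal of $\alpha$ under $m$ with respect to its marginal under $\lambda$; both are $\sigma$-finite. Then $f(\gamma)=g(\alpha)$ almost everywhere. Since $\cO$ is countable,
\begin{equation}\label{eqn-fg}
f(\gamma)=g(\alpha)\quad\text{for $\lambda$-a.e.\ $\gamma$ and every arc $\alpha$ of $\gamma$.}
\end{equation}
Call an arc $\alpha$ \emph{good} if
\begin{itemize}
\item[(i)] $\alpha$ has diameter less than $1/10$, and $0\in W_\alpha$;
\item[(ii)] when $\alpha$ is completed to a loop by an SLE in $W_\alpha$, a.s.\ every arc $\beta$ of that loop has $g(\beta)=g(\alpha)$.
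\end{itemize}
By \eqref{eqn-fg} and the resampling property, (ii) holds for all arcs of $\lambda$-a.e.\ loop. Condition (i) holds for all sufficiently short arcs of a loop, because the components of $\D\setminus\ol\alpha$ which do not contain $0$ are then too small to hold the rest of it. So $\lambda$-a.e.\ loop has a good arc. Since $\lambda\ge\nu_U$, there are also good arcs in every neighborhood of every point of $\partial\D$.

\medskip
\noindent\textit{Step 2: if $\alpha,\alpha'$ are good arcs at distance greater than $1$, then $g(\alpha)=g(\alpha')$.}
Let $W$ be the component of $\D\setminus(\ol\alpha\cup\ol{\alpha'})$ which contains $0$. In counterclockwise order, its prime ends form a closed arc on $\ol\alpha$, an open arc $J$ of $\partial\D$, a closed arc on $\ol{\alpha'}$, and another open arc of $\partial\D$. Let $a,b$ be the marked points of $W_\alpha$ and let $a',b'$ be those of $W_{\alpha'}$, named so that the cyclic order is $b,a,J,a',b'$. Map $W$ conformally onto $\HH$ so that $J=(x,y)$ and
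\[
-\infty<b'<b<a=0\le x<y\le a'=\infty .
\]
Let $\xi$ be an SLE in $W$ from $a$ to $a'$.

The domains $W\subset W_\alpha$ share the boundary arc $(b,y)$. By (S2) and (ii), the following holds a.s.
\begin{itemize}
\item[(a)] If $\xi[0,t]$ avoids $\R\setminus(b,y)$, then every arc $\beta$ of $\xi$ which starts and ends in $(0,t)$ has $g(\beta)=g(\alpha)$.
\end{itemize}
The domains $W\subset W_{\alpha'}$ share the boundary arc complementary to $[b',x]$. The time-reversal of $\xi$ is an SLE, so in the same way the following holds a.s.
\begin{itemize}
\item[(b)] If $\xi[s,\infty)$ avoids $[b',x]$, then every arc $\beta$ of $\xi$ which starts and ends in $(s,\infty)$ has $g(\beta)=g(\alpha')$.
\end{itemize}

It remains to find an arc to which both statements apply. Fix $x_1\in(x,y)$ and let $\tau$ be the hitting time of $[x_1,\infty)$. By (S3), with positive probability $\xi[0,\tau]$ avoids $\R\setminus(b,y)$, and then $\xi(\tau)\in J$. In the domain which remains at time $\tau$, the prime ends located in $[b',x]$ form a compact subset of the open boundary arc to the left of the tip. By (S1) and (S3), with positive conditional probability $\xi[\tau,\infty)$ avoids $[b',x]$.

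When both events occur, continuity gives times $s<\tau<t$ which satisfy the hypotheses of (a) and (b). A sufficiently short $O$-arc $\beta$ through time $\tau$ starts and ends in $(s,t)$, and it touches $\partial\D$ at $\xi(\tau)$. Hence $g(\alpha)=g(\beta)=g(\alpha')$.

\medskip
\noindent\textit{Step 3: conclusion.}
Given two good arcs, Step~1 provides a third at distance greater than $1$ from both. So $g$ takes a single value $c\in[0,1]$ on good arcs, and $f=c$ almost everywhere by \eqref{eqn-fg}. Thus $m=c\lambda$ and $\nu_U=(1-c)\lambda$. Since $\nu_U\ne0$, we have $c<1$ and $m=\frac c{1-c}\nu_U$. \qed

\section{Proof of M\"obius invariance}\label{sec-proof}

Let $Q$ be the measure on pairs $(\gamma,\Gamma)$ obtained as follows. Sample the root $\gamma$ from $\mu$, and let $\Gamma$ consist of $\gamma$ together with a sample from $\CLE_{\gamma^c}$. By (Z1) and (C1), $Q$ is M\"obius invariant and is carried by locally finite configurations.

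\subsection{The root seen from a neighbor}

Mark a loop $\gamma'\ne\gamma$ of $\Gamma$ which touches the root. The pair $(\gamma,\gamma')$ has the $\sigma$-finite law
\[
M(d\gamma,d\gamma')=\mu(d\gamma)\,\nu_{\gamma^c}(d\gamma').
\]
By Lemma~\ref{lem-one-loop}, the other loops have conditional law $\CLE_{(\gamma\cup\gamma')^c}$. By Proposition~\ref{prop-nu}, $\gamma\cap\gamma'$ contains at least two points.

\begin{lem}\label{lem-swap}
There are a measure $\rho$ on loops and measurable weights $c(\gamma',U)\in[0,\infty)$ such that
\[
M(d\gamma,d\gamma')=\rho(d\gamma')\sum_{U\text{ pocket of }\gamma'}c(\gamma',U)\,\nu_U(d\gamma).
\]
\end{lem}

\begin{proof}
Fix $O\in\cO$. We first sample $\gamma$ from $\mu$ and mark an $O$-arc $\alpha$. We claim that given $\alpha$, the rest $\eta$ of $\gamma$ is an SLE off $\ol\alpha$. To see this, choose a starting point $z\in O$ from the content measure. Apply (Z2) when the loop exits a small disk around $z$ whose closure is in $O$, and then apply Lemma~\ref{lem-prolong}. This proves the claim with each $O$-arc $\alpha$ weighted by its content. That weight is a positive finite function of $\alpha$, so we may divide by it.

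Now sample $\gamma'$ from $\nu_{\gamma^c}$ and restrict to the event that $\gamma'$ meets $\alpha$. If $\gamma'$ lies in the pocket $W$ of $\ol\alpha$ which holds $\eta$, then it touches $\partial W$ at a point of $O$. This point is not an endpoint of $\alpha$, so Lemma~\ref{lem-commute} applies. If $\gamma'$ lies in another pocket of $\ol\alpha$, then it is sampled independently of $\eta$, and $W$ is also a pocket of $\ol\alpha\cup\gamma'$. In both cases, given $\gamma'$ and $\alpha$, the curve $\eta$ is an SLE off $\gamma'\cup\ol\alpha$.

Disintegrate $M$ as $\rho(d\gamma')m_{\gamma'}(d\gamma)$ with $\sigma$-finite fibers, taking for $\rho$ the marginal of a probability measure equivalent to $M$. We have shown that almost every $m_{\gamma'}$ has the resampling property relative to $\gamma'$. Theorem~\ref{thm-char} completes the proof.
\end{proof}

\subsection{Forgetting the root}

\begin{prop}\label{prop-reroot}
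There is a unique measure $P$ on loop configurations such that $Q$ is obtained by sampling $\Gamma$ from $P$ and marking one of its loops. The measure $P$ is M\"obius invariant.
\end{prop}

\begin{proof}
Enumerate the loops of a configuration as $\gamma_1,\gamma_2,\dots$ by decreasing spherical diameter, breaking ties by a fixed measurable rule. Let $P_k$ be the law of $\Gamma$ under the restriction of $Q$ to the event that the root is $\gamma_k$. We must show that $P_k$ does not depend on $k$. Uniqueness is then clear, and the invariance of $P$ follows from uniqueness and the invariance of $Q$.

\medskip
\noindent\textit{Step 1: loops with a common neighbor.}
Define a measure $Q'$ on triples $(\gamma',U,\Gamma)$ as follows. Sample $\gamma'$ from $\rho$, choose a pocket $U$ of $\gamma'$ with weight $c(\gamma',U)$, and let $\Gamma$ consist of $\gamma'$ and a sample from $\CLE_{(\gamma')^c}$. Suppose we then mark a loop $\gamma$ in $U$ which touches $\partial U$. By Lemmas~\ref{lem-swap} and~\ref{lem-one-loop}, the pair $(\gamma,\gamma')$ has law $M$, and the other loops have conditional law $\CLE_{(\gamma\cup\gamma')^c}$. So we get the same measure on $(\gamma,\gamma',\Gamma)$ as when we mark a neighbor of the root under $Q$.

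For $j\ge1$ and a rational point $z$, let $P'_{j,z}$ be the law of $\Gamma$ under the restriction of $Q'$ to $\{\gamma'=\gamma_j,\ z\in U\}$. The equality just obtained says that for $k\ne j$,
\[
P_k=P'_{j,z}\quad\text{on the event}\quad\{\gamma_k\text{ touches }\gamma_j\text{ and meets the pocket of }\gamma_j\text{ containing }z\}.
\]
The measure $P'_{j,z}$ does not involve $k$. Taking a countable union over $j$ and $z$, we find that $P_k=P_l$ on the event
\[
E_{kl}=\{\text{some third loop touches both $\gamma_k$ and $\gamma_l$, and misses a point of $\gamma_k\cap\gamma_l$}\}.
\]
Indeed, $\gamma_k$ and $\gamma_l$ both meet the pocket of the third loop which contains that point.

\medskip
\noindent\textit{Step 2: touching loops.}
Sample $(\gamma,\gamma')$ from $M$ and the other loops from $\CLE_{(\gamma\cup\gamma')^c}$. Let $U$ be the pocket of $\gamma$ in which $\gamma'$ lies. Choose an arc $I$ of prime ends of $U$ between two consecutive contact points of $\gamma'$, and let $V$ be the component of $U\setminus\gamma'$ adjacent to $I$. The arc $I$ is located on $\gamma$, and the rest of the boundary of $V$ is located on $\gamma'$. Map $V$ onto $\HH$ so that $I$ goes to $(0,\infty)$. Lemma~\ref{lem-arch} with $x=0$ shows that infinitely many loops in $V$ touch both $\gamma$ and $\gamma'$. Their diameters tend to zero and $\gamma\cap\gamma'$ has at least two points, so one of them misses a point of $\gamma\cap\gamma'$.

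Thus for $k\ne l$, the events $E_{kl}$ and $\{\gamma_k\cap\gamma_l\ne\emptyset\}$ agree up to a $P_k$-null set. By symmetry they also agree up to a $P_l$-null set. Hence $P_k=P_l$ on $\{\gamma_k\cap\gamma_l\ne\emptyset\}$.

\medskip
\noindent\textit{Step 3: arbitrary loops.}
Fix distinct indices $k=k_0,k_1,\dots,k_n=l$. By Step~2, $P_k=P_l$ on the event that $\gamma_{k_{i-1}}$ touches $\gamma_{k_i}$ for every $i$. By Lemma~\ref{lem-connected}, applied in each pocket of the root, the union of these countably many events carries both $P_k$ and $P_l$. So $P_k=P_l$.
\end{proof}

\subsection{Identification with whole-plane CLE}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-palm}]
By Proposition~\ref{prop-reroot}, it suffices to show that the non-zero measure $P$ is a finite multiple of the law of whole-plane CLE.

Almost every loop under $\mu$ has zero area. By M\"obius invariance and Fubini's theorem, it therefore avoids $0$ and $\infty$. By (C1), $P$-almost every configuration avoids these two points as well, and has loops surrounding $0$ in every neighborhood of $0$ and in every neighborhood of $\infty$. By Proposition~\ref{prop-reroot}, each of its loops lies in a pocket of any other. A loop lying in a pocket which contains neither $0$ nor $\infty$ cannot surround $0$. So the loops which surround $0$ are linearly ordered from outside to inside.

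For $R>0$, let $\gamma^R$ be the outermost of these loops which meets $\ol{B_R}$. It exists by local finiteness. Let $D_R$ be its pocket containing $0$. Then $D_R$ increases to $\C$ as $R\to\infty$. Whether a loop $\gamma$ equals $\gamma^R$ is determined by $\gamma$ and the loops which do not lie in its pocket containing $0$. Restricting $Q$ to the event that the root is $\gamma^R$, we get from Proposition~\ref{prop-reroot} that
\begin{equation}\label{eqn-inside}
\text{under $P$, given $D_R$, the loops lying in $D_R$ have law $\CLE_{D_R}$.}
\end{equation}

We next check that $P$ is finite. Let $S_\delta$ be the set of loops in $\D$ of content greater than $\delta$. Whole-plane CLE a.s.\ has a loop of positive content in $B_{1/2}$, and a map which is $C^1$-close to the identity changes content by a bounded factor. By (C4) we can therefore choose $\delta$ and $L$ so that a CLE in any $D\supset B_L$ has a loop in $S_\delta$ with probability at least $1/2$. By \eqref{eqn-inside} and Proposition~\ref{prop-reroot},
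\[
\tfrac12\,P[D_R\supset B_L]\le\int\#(\Gamma\cap S_\delta)\,P(d\Gamma)=\mu[S_\delta].
\]
The right side is finite by (Z3). Letting $R\to\infty$ shows that $P$ has finite mass.

Normalize $P$ to be a probability measure. Once $D_R\supset B_r$, every loop of $\Gamma$ which meets $B_r$ lies in $D_R$. So the restriction of $\Gamma$ to $D_R$ converges a.s.\ to $\Gamma$ as $R\to\infty$. By \eqref{eqn-inside} and (C4), it also converges in law to whole-plane CLE. Hence $P$ is the law of whole-plane CLE.
\end{proof}

\appendix

\section{Two basic lemmas for CLE}\label{sec-appendix}

\begin{proof}[Proof of Lemma~\ref{lem-arch}]
Let $\xi$ be the branch in (C3). Suppose a loop has an arch over $x$, with endpoints $u<x<v$. Then $\xi$ enters this loop at $v$ and traces the arch first. So the arches over $x$ are exactly the crossings of $\xi$ from $(x,\infty)$ to $(-\infty,x)$. There are infinitely many, because for $\kappa\in(4,8)$ an $\SLE_\kappa(\kappa-6)$ hits both half-lines at arbitrarily small times.

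The times at which these crossings end do not accumulate in $(0,\infty)$, so they can be enumerated by a sequence of stopping times. Let $\tau$ be one of them and let $e$ be the arch just completed. The arch starts at the rightmost real point of the earlier hull of $\xi$ and ends to the left of that hull, so it encloses the hull. Hence $\HH\setminus\xi[0,\tau]$ and $\HH\setminus e$ have the same unbounded component. The conditional law given by (C3) therefore depends only on $e$, and it is the one claimed. Sum over the stopping times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-connected}]
Fix a rational point $z\in\D$ and put $U_0=\D$. At stage $n$, remove the loops lying in $U_n$ which touch $\partial U_n$. Let $U_{n+1}$ be the component containing $z$ of the complement in $U_n$ of their closed union. By (C2) and conformal invariance, the ratios of the successive conformal radii of the $U_n$ at $z$ are i.i.d.\ and less than $1$. So these radii tend to zero.

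A loop which surrounds $z$ lies in $U_n$ until it is removed. If it were never removed, every $U_n$ would contain its pocket around $z$, which is impossible. Every loop surrounds a rational point, so every loop is removed at some stage for some $z$.

A loop removed at stage $0$ touches $\partial\D$. A loop removed at stage $n\ge1$ does not touch $\partial U_{n-1}$, so it meets $\partial U_n\cap U_{n-1}$. By local finiteness, this set is covered by the loops removed at stage $n-1$. The lemma follows by induction on $n$.
\end{proof}

\begin{thebibliography}{ACSW24}
\small

\bibitem[AL07]{AL07}
D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12, 2007.

\bibitem[ACSW24]{ACSW24}
M.~Ang, G.~Cai, X.~Sun and B.~Wu. SLE loop measure and Liouville quantum gravity. arXiv:2409.16547, 2024.

\bibitem[Cai26]{Cai26}
G.~Cai. Boundary four-point connectivities of conformal loop ensembles. arXiv:2603.28161, 2026.

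\bibitem[GMQ21]{GMQ21}
E.~Gwynne, J.~Miller and W.~Qian. Conformal invariance of $\CLE_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$. \emph{Int. Math. Res. Not.} (23):17971--18036, 2021. arXiv:1811.00514.

\bibitem[KW16]{KW16}
A.~Kemppainen and W.~Werner. The nested simple conformal loop ensembles in the Riemann sphere. \emph{Probab. Theory Related Fields} 165, 2016.

\bibitem[LR15]{LR15}
G.~F.~Lawler and M.~A.~Rezaei. Minkowski content and natural parameterization for the Schramm--Loewner evolution. \emph{Ann. Probab.} 43, 2015.

\bibitem[LSW03]{LSW03}
G.~F.~Lawler, O.~Schramm and W.~Werner. Conformal restriction: the chordal case. \emph{J. Amer. Math. Soc.} 16, 2003.

\bibitem[MS16a]{IG1}
J.~Miller and S.~Sheffield. Imaginary geometry I: interacting SLEs. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem[MS16b]{IG2}
J.~Miller and S.~Sheffield. Imaginary geometry II: reversibility of $\SLE_\kappa(\rho_1;\rho_2)$ for $\kappa\in(0,4)$. \emph{Ann. Probab.} 44, 2016.

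\bibitem[MS16c]{IG3}
J.~Miller and S.~Sheffield. Imaginary geometry III: reversibility of $\SLE_\kappa$ for $\kappa\in(4,8)$. \emph{Ann. of Math.} 184, 2016.

\bibitem[MS17]{IG4}
J.~Miller and S.~Sheffield. Imaginary geometry IV: interior rays, whole-plane reversibility, and space-filling trees. \emph{Probab. Theory Related Fields} 169, 2017.

\bibitem[MSW20]{MSW20}
J.~Miller, S.~Sheffield and W.~Werner. Non-simple SLE curves are not determined by their range. \emph{J. Eur. Math. Soc.} 22, 2020.

\bibitem[MWW15]{MWW15}
J.~Miller, S.~S.~Watson and D.~B.~Wilson. The conformal loop ensemble nesting field. \emph{Probab. Theory Related Fields} 163:769--801, 2015.

\bibitem[MWe18]{MWe18}
J.~Miller and W.~Werner. Connection probabilities for conformal loop ensembles. \emph{Comm. Math. Phys.} 362, 2018.

\bibitem[MWu17]{MWu17}
J.~Miller and H.~Wu. Intersections of SLE paths: the double and cut point dimension of SLE. \emph{Probab. Theory Related Fields} 167, 2017.

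\bibitem[RS05]{RS05}
S.~Rohde and O.~Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161, 2005.

\bibitem[Sch00]{Sch00}
O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118, 2000.

\bibitem[She09]{She09}
S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.

\bibitem[Zha21]{Zha21}
D.~Zhan. SLE loop measures. \emph{Probab. Theory Related Fields} 179:345--406, 2021. arXiv:1702.08026.

\end{thebibliography}

\end{document}
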